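\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\op}{\mathbin{\triangleleft}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Quandles with abelian structure group]{Quandles with abelian structure group: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure group of a quandle is the universal group in which the quandle operation becomes conjugation. Lebed and Mortier proved that, for a finite quandle, this group is abelian exactly when the right translations commute and a certain finite abelian group $P$ vanishes; the second condition can be read from the minors of an integer matrix. We give a short, self-contained proof. When the right translations commute, every element of the quandle has a class in $P$. Sending an element to the pair (orbit, class) identifies the structure group with the set $\ZZ^r\times P$, where $r$ is the number of orbits and addition is twisted by a bilinear map. This model also yields the second homology group of the quandle.
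\end{abstract}

\maketitle

\section{Introduction}

A \emph{quandle} is a non-empty set $X$ with an operation $\op$ whose right translations $-\op b$ are bijective, and which obeys
\[a\op a=a,\qquad (a\op b)\op c=(a\op c)\op(b\op c).\]
These rules are modelled on conjugation $a \op b=b^{-1}ab$ in a group. In the other direction, $X$ has a \emph{structure group}
\[G=G(X)=\langle\, g_a,\ a\in X \mid g_ag_b=g_bg_{a\op b},\ a,b\in X\,\rangle .\]
We call $X$ \emph{abelian} if its right translations commute with one another.

Bardakov and Nasybullov studied the quandles with $G\cong\ZZ^2$, and asked which quandles have a free abelian structure group \cite[Problem~3.5]{BN}. For finite quandles, the answer is the main theorem of Lebed and Mortier \cite[Theorem~4.2]{LM}. To a finite abelian quandle they attach a \emph{parameter group} $P$ and a \emph{parameter matrix} $\MM$. They show that $G$ is abelian if and only if $X$ is abelian and $P=0$, and that $P=0$ if and only if the maximal minors of $\MM$ have no common prime divisor. The substance of this result is an isomorphism $[G,G]\cong P$, and the delicate point is that $P$ does not collapse inside $G$.

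We know of two proofs. The original one, also presented in \cite{BES}, transforms the presentation of $G$ into a new one, defines a map $G\to P$ by reordering words, and checks that no relation affects the outcome. The second is due to Darn\'e \cite{Da}. He develops a theory of nilpotent quandles, and uses Joyce's coset construction to obtain a presentation of their structure groups. Specialising to class $2$, he finds $[G,G]$ as a quotient of $\Lambda^2\ZZ^r$, where $r$ is the number of orbits \cite[Theorem~6.4]{Da}, and he then compares this quotient with $P$.

The proof given here needs no second presentation, no coset construction, and no free nilpotent group. It rests on one observation. The orbits of an abelian quandle are themselves abelian groups (Proposition~\ref{P:orbits}), and $P$ is a quotient of their direct sum, so every $a\in X$ already has a class $\overline a\in P$. Hence one can write down the map
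\[g_a\longmapsto (e_i,\overline a)\in\ZZ^r\times P\qquad\text{for $a$ in the $i$th orbit.}\]
Once the addition of $\ZZ^r\times P$ is twisted by a bilinear map, a single identity shows that this respects the relations of $G$. That settles the delicate point. A few more lines show that the map is an isomorphism (Theorem~\ref{T:model}), and the criterion follows (Theorem~\ref{T:main}). Finiteness plays no role until the matrices appear.

The tools are classical. For two orbits, our map is Eisermann's representation in a Heisenberg group \cite[Proposition~2.27]{Ei}. Clauwens \cite{Cl} computed the structure groups of connected Alexander quandles by the same strategy of mapping to an explicit twisted product. The central commutators in the second step of our proof are those of \cite{LM}. Our contribution is to run this strategy directly on the parameter group, for any number of orbits.

The last section is an application, and is not needed for the criterion. By \cite[Theorem~7.1]{LM}, the torsion of the rack homology group $H_2$ of a finite abelian quandle is a sum of $r$ quotients of $P$. We reprove this and give a formula for the quotients (Theorem~\ref{T:hom}).

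\section{Orbits and parameters of abelian quandles}

For any quandle $X$, the rule $a\cdot g_b=a\op b$ defines a right action of $G$ on $X$, by self-distributivity. Its orbits are the \emph{orbits} of $X$. We have
\begin{equation}\label{E:conj}
g_{a\cdot g}=g^{-1}g_a\,g\qquad\text{for all } a\in X,\ g\in G,
\end{equation}
since for the generators $g=g_b$ this is the defining relation. The quandle is abelian precisely when $G$ acts through an abelian group.

\begin{pro}\label{P:orbits}
The orbits $A_1,\dots,A_r$ of an $r$-orbit abelian quandle can be given abelian group structures such that
\begin{equation}\label{E:op}
a\op b=a+x_{ij}\qquad\text{for } a\in A_i,\ b\in A_j,
\end{equation}
where $x_{i1},\dots,x_{ir}$ generate $A_i$, and $x_{ii}=0$. Conversely, any such data define an abelian quandle with orbits $A_i$.
\end{pro}

This description is known; see \cite{JPSZ} and \cite[Theorem~2.3]{LM}.

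\begin{proof}
Let $A_i$ be the permutation group induced by $G$ on the $i$th orbit. It is abelian and transitive, hence simply transitive, so a choice of base point identifies it with the orbit. By \eqref{E:conj}, the $g_b$ with $b$ in the $j$th orbit are conjugate, so they have a common image $x_{ij}$ in $A_i$. These images generate $A_i$, and $a\op a=a$ gives $x_{ii}=0$.

Conversely, under \eqref{E:op} the expressions $(a\op b)\op c$, $(a\op c)\op b$ and $(a\op c)\op(b\op c)$ all equal $a+x_{ij}+x_{ik}$, where $c\in A_k$. The other assertions are immediate.
\end{proof}

\begin{defn}\label{D:P}
The \emph{parameter group} of such a quandle $X$ is
\[P=(A_1\oplus\dots\oplus A_r)\,/\,\langle\, x_{ij}+x_{ji},\ 1\le i<j\le r\,\rangle .\]
The class in $P$ of an element $a\in X=A_1\sqcup\dots\sqcup A_r$ is written $\overline a$.
\end{defn}

For example, take $r=2$, $A_1=\ZZ_m$, $A_2=\ZZ_n$, with $x_{12}=1$ and $x_{21}=1$. This is the quandle $U_{m,n}$ of \cite{BN}, and $P\cong\ZZ_{\gcd(m,n)}$.

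To match these notions with those of \cite{LM}, suppose $X$ finite, and read orbit indices modulo $r$. The relations between the generators $x_{i,i+1},\dots,x_{i,i+r-1}$ of $A_i$ form a finite index subgroup of $\ZZ^{r-1}$, which does not depend on the base point. By the Hermite normal form theorem \cite[\S2.4.2]{Co}, such a subgroup is spanned by the rows of exactly one lower triangular square integer matrix $M^{(i)}=(m^{(i)}_{j,k})$ with positive diagonal and with $0\le m^{(i)}_{j,k}<m^{(i)}_{k,k}$ for $k<j$. So $A_i$ has the defining relations
\begin{equation}\label{E:rel}
\sum_{k=1}^{j} m^{(i)}_{j,k}\,x_{i,i+k}=0,\qquad 1\le j<r.
\end{equation}
The matrices $M^{(1)},\dots,M^{(r)}$ are the \emph{parameters} of $X$. By Proposition~\ref{P:orbits}, they can be chosen freely and they classify the finite abelian quandles with $r$ ordered orbits. In \cite{LM}, our $A_i$, $x_{i,i+k}$ and $P$ are written multiplicatively, as $G(M^{(i)})$, $x^{(i)}_k$ and $G'(X,\op)$.

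\section{Structure groups as twisted products}

Let $X$ be an abelian quandle with $r$ orbits, and let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$. Define a bilinear map $\beta\colon\ZZ^r\times\ZZ^r\to P$ by $\beta(e_i,e_j)=\overline{x_{ij}}$ for $i>j$, and $\beta(e_i,e_j)=0$ for $i\le j$. Since $\overline{x_{ji}}=-\overline{x_{ij}}$ and $x_{ii}=0$, we have
\begin{equation}\label{E:beta}
\beta(e_i,e_j)=\overline{x_{ij}}+\beta(e_j,e_i)\qquad\text{for all } i,j.
\end{equation}
Let $E$ be the set $\ZZ^r\times P$ with the product
\[(u,p)(v,q)=(u+v,\ p+q+\beta(u,v)).\]
As $\beta$ is bilinear, $E$ is a group, and $0\times P$ is a central subgroup with quotient $\ZZ^r$.

\begin{thm}\label{T:model}
The assignment $g_a\mapsto(e_i,\overline a)$, for $a\in A_i$, defines an isomorphism $\varphi\colon G\to E$, which takes $[G,G]$ onto $0\times P$.
\end{thm}

In particular $G$ is a central extension of $\ZZ^r$ by $P\cong[G,G]$, as in \cite[Theorem~3.2]{LM}.

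\begin{proof}
\emph{The morphism $\varphi$ exists.} For $a\in A_i$ and $b\in A_j$, \eqref{E:op} and \eqref{E:beta} give
\[(e_i,\overline a)(e_j,\overline b)=\bigl(e_i+e_j,\ \overline a+\overline b+\overline{x_{ij}}+\beta(e_j,e_i)\bigr)=(e_j,\overline b)(e_i,\overline{a\op b}).\]

\emph{The group $P$ maps to the centre of $G$.} Let $0_i$ be the zero of $A_i$, and put $h_i=g_{0_i}$. For $a\in A_i$, define $\gamma(a)$ by $g_a=h_i\gamma(a)$, and choose $g\in G$ acting on $A_i$ as the translation by $a$. By \eqref{E:conj}, $\gamma(a)=h_i^{-1}g^{-1}h_ig=[h_i,g]$. Being a commutator, it acts trivially on $X$, so it is central by \eqref{E:conj} again. Conjugating $g_{a'}=h_i\gamma(a')$ by $g$, for $a'\in A_i$, we get $g_{a+a'}=g_a\gamma(a')$, that is,
\[\gamma(a+a')=\gamma(a)\gamma(a').\]
For $a=x_{ij}$ one can take $g=h_j$, so $\gamma(x_{ij})=[h_i,h_j]=\gamma(x_{ji})^{-1}$. Thus $\gamma$ induces a morphism $\gamma\colon P\to[G,G]$ with central image.

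\emph{The morphism $\varphi$ is bijective.} The group $G$ is generated by $\gamma(P)$ and the $h_i$, and the $h_i$ commute modulo $\gamma(P)$. Hence $[G,G]=\gamma(P)$, and each element of $G$ has the form $h_1^{u_1}\cdots h_r^{u_r}\gamma(p)$. Now $\varphi(h_i)=(e_i,0)$ and $\varphi(\gamma(a))=(e_i,0)^{-1}(e_i,\overline a)=(0,\overline a)$. Since $\beta(e_i,e_j)=0$ for $i\le j$, it follows that
\[\varphi\bigl(h_1^{u_1}\cdots h_r^{u_r}\gamma(p)\bigr)=(u,p)\qquad\text{for all } u\in\ZZ^r,\ p\in P.\]
So $\varphi$ is bijective, and it takes $\gamma(P)$ onto $0\times P$.
\end{proof}

\section{The criterion for an abelian structure group}

\begin{defn}[{\cite[Definition~4.1]{LM}}]
The \emph{parameter matrix} $\MM$ of a finite $r$-orbit abelian quandle has a column for each pair $(s,t)$ with $1\le s<t\le r$, and a row for each pair $(i,j)$ with $1\le i\le r$ and $1\le j<r$. For $1\le k\le j$, the row $(i,j)$ has the entry $m^{(i)}_{j,k}$ in column $(i,i+k)$ if $i+k\le r$, and the entry $-m^{(i)}_{j,k}$ in column $(i+k-r,i)$ otherwise. All its other entries are zero.
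\end{defn}

There are $N=r(r-1)/2$ columns and $2N$ rows. When $r=1$, the only maximal minor is the empty determinant $1$.

\begin{thm}[{\cite[Theorem~4.2]{LM}}]\label{T:main}
Let $X$ be a finite quandle with $r$ orbits. These three properties are equivalent:
\begin{enumerate}
\item the group $G(X)$ is abelian;
\item $X$ is abelian and $P=0$;
\item $X$ is abelian and the maximal minors of $\MM$ have greatest common divisor~$1$.
\end{enumerate}
When they hold, $G(X)\cong\ZZ^r$.
\end{thm}

For $U_{m,n}$ the matrix is a single column with entries $m$ and $-n$, and the criterion reads $\gcd(m,n)=1$.

\begin{proof}
If $G$ is abelian, then the right translations commute, since they come from the action of $G$. So we may assume throughout that $X$ is abelian. Theorem~\ref{T:model} gives $[G,G]\cong P$ and $G/[G,G]\cong\ZZ^r$. This proves $(1)\Leftrightarrow(2)$ and the last assertion.

In $P$, use $\overline{x_{ts}}=-\overline{x_{st}}$ to keep only the $N$ generators $\overline{x_{st}}$ with $s<t$. The relations \eqref{E:rel} then become the rows of $\MM$, so $P$ is the quotient of $\ZZ^N$ by these rows. The finite group $P$ vanishes if and only if $P/\ell P=0$ for every prime $\ell$. Finally, $P/\ell P=0$ means that $\MM$ has rank $N$ modulo $\ell$, that is, that $\ell$ fails to divide some maximal minor. Hence $(2)\Leftrightarrow(3)$.
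\end{proof}

\begin{rem}
The proof of Theorem~\ref{T:model} does not require the orbits to be finite. It also works for infinitely many orbits: order them totally, and replace $\ZZ^r$ by the free abelian group they generate. So $(1)\Leftrightarrow(2)$ holds for every quandle.
\end{rem}

\section{From the structure group to homology}

The second rack homology group $H_2(X)$ is the middle homology of the complex $\ZZ X^3\xrightarrow{d_3}\ZZ X^2\xrightarrow{d_2}\ZZ X$, where $d_2(a,b)=a\op b-a$ and
\[d_3(a,b,c)=(a,b)+(a\op b,c)-(a\op c,b\op c)-(a,c).\]
For an abelian quandle, and for $u,v\in\ZZ^r$, put
\[\omega(u,v)=\sum_{j,k}u_jv_k\,\overline{x_{jk}}\in P,\qquad L_i=\Bigl\{u\in\ZZ^r : \sum_j u_jx_{ij}=0\text{ in }A_i\Bigr\}.\]

\begin{thm}\label{T:hom}
For a finite abelian quandle $X$ with $r$ orbits,
\[H_2(X)\cong\ZZ^{r^2}\oplus\bigoplus_{i=1}^r T_i,\qquad\text{where } T_i=P/\langle\,\omega(u,v),\ u,v\in L_i\,\rangle .\]
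In particular, $H_2(X)\cong\ZZ^{r^2}$ when $G(X)$ is abelian.
\end{thm}

The proof starts with the known description of $H_2$ by stabilisers, which we rederive; see \cite{EG,Ei,FRS}, and compare \cite[Proposition~6.1]{LM}. A formula of similar shape, for finite quandles that embed in a group, is given in \cite[Theorem~3.4]{Ma}.

\begin{proof}
Take the $2$-complex of the defining presentation of $G$, and its covering associated with the $G$-set $X$. The vertices, edges and squares of the covering are indexed by $X$, $X^2$ and $X^3$, and its cellular boundary maps are $d_2$ and $d_3$. It has one component for each orbit $A_i$, with fundamental group the stabiliser $S_i$ of $0_i$. Hence $H_2(X)\cong\bigoplus_i S_i/[S_i,S_i]$.

Identify $G$ with $E$. The element $(u,p)=h_1^{u_1}\cdots h_r^{u_r}\gamma(p)$ translates $A_i$ by $\sum_j u_jx_{ij}$, so $S_i=L_i\times P$. By \eqref{E:beta}, the commutator of $(u,p)$ and $(v,q)$ is $(0,\omega(u,v))$. This gives an exact sequence of abelian groups
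\[0\to T_i\to S_i/[S_i,S_i]\to L_i\to0.\]
As $A_i$ is finite, $L_i$ is free abelian of rank $r$, and the sequence splits. The last assertion follows from Theorem~\ref{T:main}.
\end{proof}

For $U_{m,n}$, the group $L_1$ is spanned by $e_1$ and $me_2$, and $\omega(e_1,me_2)=m\,\overline{x_{12}}=0$. So $T_1=P$, and likewise $T_2=P$. We obtain $H_2(U_{m,n})\cong\ZZ^4\oplus\ZZ_{\gcd(m,n)}^2$, in agreement with \cite[Proposition~8.1]{LM}.

\end{document}
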